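\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\title{The exact threshold for positive periodic solutions of non-monotone delay systems, with an optimal attractivity criterion for Nicholson systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider periodic delay differential systems with patch structure, including Nicholson and Mackey--Glass systems with discrete or distributed time-varying delays. A necessary and sufficient condition is given for the existence of a positive periodic solution: the linear part is exponentially stable, and every class of patches that receives no immigration has reproduction number greater than one. A criterion in terms of averages of the coefficients follows. For Nicholson systems we also show that one periodic solution attracts all positive solutions whenever there is a periodic upper solution not exceeding $2$, in the natural units. For normalized nonlinearities this covers all ratios of birth rate to net loss rate up to and including $e^2$, in any dimension and for arbitrary delays. The constants $2$ and $e^2$ cannot be increased.
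\end{abstract}

\section{Introduction}

A population in a seasonal environment may decline for part of the year and still persist. Most criteria for positive periodic solutions of delay differential equations (DDEs) capture this only in part, since they compare births and losses at each instant or rely on rough integral estimates. The purpose of this paper is to find the exact criterion for the $\omega$-periodic systems
\begin{equation}\label{sys}
x_i'(t)=-d_i(t)x_i(t)+\sum_{j\ne i}a_{ij}(t)x_j(t)+f_i(t,x_{i,t}),\qquad i=1,\dots,n,
\end{equation}
where $x_{i,t}(\theta)=x_i(t+\theta)$ for $\theta\in[-\tau,0]$. The main case is that of birth terms
\begin{equation}\label{loc}
f_i(t,x_{i,t})=\sum_{k=1}^m\int_{[0,\tau]}h_{ik}\big(t,r,x_i(t-r)\big)\,\mu_{ik}(t,dr),
\end{equation}
where the $\mu_{ik}(t,\cdot)$ are nonnegative measures and $h_{ik}(t,r,x)$ behaves like $x$ near zero. Discrete delays correspond to $\mu_{ik}(t,\cdot)=\beta_{ik}(t)\delta_{\tau_{ik}(t)}$. We write $\beta_i(t)=\sum_k\mu_{ik}(t,[0,\tau])$, $D=\operatorname{diag}(d_i)$ and $A=[a_{ij}]$, with $a_{ii}=0$.

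Our starting point is a theorem of Faria \cite[Theorem 3.1]{F17}. For bounded $h_{ik}$ and positive $d_i,\beta_i$, it gives a positive $\omega$-periodic solution if there are constant vectors $u,v\gg0$ such that
\begin{equation}\label{old}
[D(t)-A(t)]u\ge0,\qquad [\operatorname{diag}(\beta_i(t))+A(t)-D(t)]v\gg0\qquad\text{for all }t,
\end{equation}
with the first inequality strict in all components at some instant. Faria asked for sharper criteria involving averages, like those of Chen \cite{Chen} for $n=1$, and noted that the method excludes vanishing rates \cite[Remark 3.3]{F17}. Further sufficient conditions were obtained by Amster and Bondorevsky \cite{AB}, and by Faria and Figueroa \cite{FF}. The latter paper allows impulses and general birth functionals, and gives integral conditions, again with constant weight vectors.

Theorem \ref{thm-main} below replaces \eqref{old} by a condition which is sufficient for a larger class of systems. It is also necessary as soon as crowding reduces fertility, as it does in the Nicholson and Mackey--Glass models. The coefficients may be discontinuous, the $\beta_i$ may vanish, the $d_i$ may change sign, and the network of patches need not be connected.

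The condition uses the reproduction number of a periodic system, in the sense of Baca\"er and Guernaoui \cite{BG} and Zhao \cite{Z17}. The closest earlier threshold result known to us is due to Obaya and Sanz \cite{OS}. They characterize uniform persistence through the Lyapunov exponents of the classes of patches without immigration, for almost periodic Nicholson systems with one constant delay per patch and positive birth and death rates. For periodic systems of that type, existence could also be deduced from their result and abstract persistence theory \cite{Zbook}. Our proof is direct and needs none of these restrictions.

Our principal application is to Nicholson systems, that is, to \eqref{sys}--\eqref{loc} with
\begin{equation}\label{ricker}
h_{ik}(t,r,x)=xe^{-c_{ik}(t,r)x},
\end{equation}
which generalize the blowflies equation of Gurney, Blythe and Nisbet \cite{GBN}. To describe what is known about attractivity, take $c_{ik}\equiv1$ and let $\gamma_i(t)=\beta_i(t)/(d_i(t)-\sum_{j}a_{ij}(t))$. In the autonomous case, the positive equilibrium is globally attractive for all delays if $1<\gamma_i\le e^2$, by Faria and R\"ost \cite{FR}. In the periodic case, \cite[Theorem 4.1]{F17} covers $1<\gamma_i(t)<e^2$ when the delays are multiples of the period. Further criteria for systems, again with a pointwise lower bound on the birth rates, are given in \cite{F21}. Sanz and Villarragut \cite{SV} replace the lower bound by persistence and allow almost periodic coefficients, for constant delays and $0<\gamma_i(t)\le e$. For scalar equations see \cite{Liu,Ding}, and \cite{F23} for delay-dependent criteria. Ding \cite{Ding} gives a scalar condition described there as sharp, and no priority is claimed for the equations it covers. The discrete analogue is Sacker's theorem \cite{Sacker} on periodic Ricker maps.

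Theorem \ref{thm-attr} gives global attractivity for $0\le\gamma_i(t)\le e^2$, for every $n$ and for arbitrary time-varying or distributed delays. To our knowledge this range had not been reached for systems with general delays. The new ingredient is a metric in which all the relevant Ricker maps contract, and which is compatible with taking averages.

Section 2 contains the hypotheses and the linear theory. In Section 3 we prove the existence theorem, determine which patches persist, and derive the criterion with averages. Section 4 is devoted to attractivity.

\section{Preliminaries}

We use the maximum norm $|\cdot|$ in $\R^n$ and write $\one=(1,\dots,1)$. Inequalities are componentwise, and $x\gg0$ means that all components are positive. Let $L^\infty_\omega$, $C_\omega$ and $W_\omega$ be the spaces of $\omega$-periodic functions $\R\to\R^n$ which are respectively bounded and measurable, continuous, and Lipschitz. The supremum norm is $\|\cdot\|$. Solutions are locally Lipschitz, and differential equations and inequalities hold almost everywhere. We write $g\not\equiv0$ if $g$ is not zero almost everywhere.

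Put $j\to i$ if $a_{ij}\not\equiv0$. Patch $i$ is \emph{reachable} from $j$ if $i=j$ or a chain of arrows leads from $j$ to $i$. Mutual reachability partitions the patches into \emph{classes}. A class is a \emph{source} if no arrow enters it from outside. Every patch is reachable from some source class. For $g\in L^\infty_\omega$ we write
\[
g\succ0\quad\text{if $g\ge0$ and every source class contains an index $i$ with $g_i\not\equiv0$.}
\]

Let $C^+$ be the nonnegative cone of $C([-\tau,0];\R)$. The hypotheses are the following.
\begin{itemize}
\item[(A1)] $d_i$ and $a_{ij}$ are bounded, measurable and $\omega$-periodic, and $a_{ij}\ge0$.
\item[(A2)] $B_i(t)\psi=\int_{[0,\tau]}\psi(-r)\,\mu_i(t,dr)$, where the $\mu_i(t,\cdot)$ are nonnegative Borel measures, measurable and $\omega$-periodic in $t$. Their masses $\beta_i(t)$ are bounded, and $\beta=(\beta_1,\dots,\beta_n)\succ0$.
\item[(A3)] $f_i:\R\times C^+\to[0,\infty)$ is measurable and $\omega$-periodic in $t$, continuous in $\psi$, and bounded on bounded sets. Moreover:
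\begin{itemize}
\item[(a)] for each $\eta<1$ there is $\delta>0$ such that $f_i(t,\psi)\ge\eta B_i(t)\psi$ if $0\le\psi\le\delta$;
\item[(b)] for all $0<l\le L$ there is $c>0$ such that $f_i(t,\psi)\ge c\beta_i(t)$ if $l\le\psi\le L$;
\item[(c)] for each $\eps>0$ there is $L>0$ such that $f_i(t,\psi)\le\eps\|\psi\|$ if $\psi\ge L$.
\end{itemize}
\item[(A4)] If $\min\psi>0$, then $f_i(t,\psi)\le B_i(t)\psi$, with strict inequality when $\beta_i(t)>0$.
\end{itemize}
Thus $B_i$ describes births at low density, and (A4) says that crowding reduces fertility. The requirement $\beta\succ0$ only excludes a source class with no births at all, whose equations would form a separate linear ODE.

For birth terms \eqref{loc}, we take the $\mu_{ik}$ measurable and $\omega$-periodic in $t$, set $\mu_i=\sum_k\mu_{ik}$, and use the following hypotheses.
\begin{itemize}
\item[(A3*)] $h_{ik}$ is continuous, $\omega$-periodic in $t$, zero for $x=0$ and positive for $x>0$. Uniformly in $(t,r)$, it is locally Lipschitz in $x$ and satisfies $\liminf_{x\to0^+}h_{ik}/x\ge1$ and $\lim_{x\to\infty}h_{ik}/x=0$.
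\item[(A4*)] $h_{ik}(t,r,x)<x$ for $x>0$.
\end{itemize}
These imply (A3) and (A4), respectively. Both hold for \eqref{ricker} and for $h_{ik}=x/(1+c_{ik}x^\nu)$, $\nu>0$, if $c_{ik}$ is continuous, positive and periodic. Hypotheses (A3) and (A4) also hold for the mixed monotone terms $\sum_k\beta_{ik}(t)x_i(t-\tau_{ik}(t))e^{-c_{ik}(t)x_i(t-\tilde\tau_{ik}(t))}$.

Let $C_0$ be the set of nonnegative continuous initial functions $\phi$ with $\phi(0)\gg0$. Under (A1), (A2) and (A3*), each $\phi\in C_0$ determines a unique solution, which is defined and positive on $[0,\infty)$. This follows from the Carath\'eodory theory \cite{HL}, the linear growth of $h_{ik}$, and $x_i'\ge-d_ix_i$. The system is \emph{permanent} if there are $0<l<L$ such that all these solutions eventually satisfy $l\one\le x(t)\le L\one$.

Set $(Bx)_i(t)=B_i(t)x_{i,t}$ and $(Fx)_i(t)=f_i(t,x_{i,t})$, so that \eqref{sys} reads $x'=(A-D)x+Fx$. Let $X(t,s)$ be the transition matrix of
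\begin{equation}\label{ode}
x'=[A(t)-D(t)]x.
\end{equation}
Since $a_{ij}\ge0$, we have $X(t,s)\ge0$ for $t\ge s$. Put $d^*=\max_i\|d_i\|$.

\begin{lem}\label{lem-pos}
Assume (A1), and let $g\succ0$.
\begin{itemize}
\item[(i)] $\int_{t-n\omega}^tX(t,s)g(s)\,ds\gg0$ for all $t$.
\item[(ii)] If a bounded function $x\ge0$ satisfies $x'\ge(A-D)x+g$ on a half-line $[T,\infty)$, then \eqref{ode} is exponentially stable.
\end{itemize}
\end{lem}

\begin{proof}
(i) Fix $t_0$ and let $z(t)=\int_{t_0}^tX(t,s)g(s)\,ds\ge0$ for $t\ge t_0$. Then
\[
(e^{d^*t}z_i)'\ge e^{d^*t}\Big(\sum_ja_{ij}z_j+g_i\Big).
\]
Hence a positive component stays positive. Also $z_i(t_0+\omega)>0$ if $g_i\not\equiv0$, and $z_i(t+\omega)>0$ if $z_j(t)>0$ and $j\to i$. Every patch is reached in at most $n-1$ steps from an index $i$ with $g_i\not\equiv0$. Thus $z(t_0+n\omega)\gg0$.

(ii) By periodicity we may take $T=0$. Let $Y=X(n\omega,0)\ge0$ and $z=\int_0^{n\omega}X(n\omega,s)g(s)\,ds\gg0$. Variation of constants gives $x(ln\omega)\ge\sum_{j<l}Y^jz$ for all integers $l\ge1$. Since $x$ is bounded, $Y^jz\to0$, and so $Y^j\to0$.
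\end{proof}

Suppose now that \eqref{ode} is exponentially stable, say $|X(t,s)|\le\Gamma e^{-\alpha(t-s)}$ for $t\ge s$. Put $N=\Gamma/\alpha$ and
\[
(Gg)(t)=\int_{-\infty}^tX(t,s)g(s)\,ds,\qquad g\in L^\infty_\omega .
\]
This operator has the following properties.
\begin{itemize}
\item[(G1)] $Gg$ is the unique $\omega$-periodic solution of $y'=(A-D)y+g$, and $\|Gg\|\le N\|g\|$. Thus $G$ maps bounded sets to bounded, uniformly Lipschitz sets, and $G:L^\infty_\omega\to C_\omega$ is compact.
\item[(G2)] If $g\ge0$, then $y=Gg\ge0$ and $y_i'\ge-d^*y_i$. Hence $\min y_i\ge\sigma\max y_i$, where $\sigma=e^{-d^*\omega}$. If $g\succ0$, then $Gg\gg0$ by Lemma \ref{lem-pos}(i).
\item[(G3)] If $y'\ge(A-D)y+g+o(1)$ as $t\to\infty$, then $y\ge Gg+o(1)$, by variation of constants. The same holds with both inequalities reversed.
\end{itemize}

Define the next generation operator $K=GB$ on $C_\omega$. For a set $J$ of patches, a subscript $J$ refers to the subsystem obtained by deleting the variables outside $J$, with the $d_i$ unchanged. Its linear part is also exponentially stable, because $0\le X_J(t,s)\le[X_{ij}(t,s)]_{i,j\in J}$ by comparison. For a class $J$, let $\cR_J$ be the spectral radius of $K_J$, and set
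\[
\cR_*=\min\{\cR_J:\ J\text{ is a source class}\}.
\]
If $J$ is a source class, then $(K\phi)_J=K_J\phi_J$. If $v\gg0$, the spectral radius formula shows that $K_Jv\ge\lambda v$ implies $\cR_J\ge\lambda$, and that $K_Jv\le\lambda v$ implies $\cR_J\le\lambda$.

We shall use the Krein--Rutman theorem in the following form \cite[Theorem 19.2]{Deimling}: a compact positive linear operator on $C_\omega$ with positive spectral radius has a nonnegative eigenfunction for that radius.

The counterparts of \eqref{old} with periodic test vectors are:
\begin{itemize}
\item[(B1)] there is $u\in W_\omega$, $u\gg0$, with $u'+(D-A)u\succ0$;
\item[(B2)] there is $v\in W_\omega$, $v\gg0$, with $Bv+(A-D)v-v'\succ0$.
\end{itemize}

\begin{lem}\label{lem-spec}
Assume (A1) and (A2). Then (B1) holds if and only if \eqref{ode} is exponentially stable. In that case:
\begin{itemize}
\item[(i)] if $J$ is a class with $\beta_J\not\equiv0$, then $\cR_J>0$ and there is $w_J\gg0$ with $K_Jw_J=\cR_Jw_J$;
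\item[(ii)] if $\lambda:=\cR_*>1$, there is $u=Gg\gg0$, with $g\ge0$ and $\|u\|=1$, such that
\begin{equation}\label{sub}
u'\le(A-D)u+\lambda^{-1}Bu,\qquad Ku\ge\lambda u;
\end{equation}
\item[(iii)] (B2) holds if and only if $\cR_*>1$.
\end{itemize}
\end{lem}

\begin{proof}
Condition (B1) implies stability by Lemma \ref{lem-pos}(ii). For the converse, take $u=G\one$.

(i) The subsystem on $J$ has a single class, so $G_Jg\gg0$ whenever $g\ge0$ and $g\not\equiv0$. In particular $K_J\one=G_J\beta_J\gg0$, whence $\cR_J>0$. The Krein--Rutman theorem gives an eigenfunction $w_J\ge0$. Then $B_Jw_J\not\equiv0$, and so $w_J=\cR_J^{-1}G_JB_Jw_J\gg0$.

(ii) Let $w$ equal $w_J$ on each source class $J$, and zero on the other patches. Then $Bw\succ0$, so $u:=Kw\gg0$, and $u\ge\lambda w$. Therefore $u'=(A-D)u+Bw\le(A-D)u+\lambda^{-1}Bu$. Applying $G$ gives $u\le\lambda^{-1}Ku$. Finally, normalize $u$.

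(iii) If $\cR_*>1$, then \eqref{sub} gives $Bu+(A-D)u-u'\ge(1-\lambda^{-1})Bu\succ0$. Conversely, applying $G$ to (B2) gives $Kv-v\gg0$. Hence $Kv\ge\lambda v$ for some $\lambda>1$, and $\cR_J\ge\lambda$ for every source class $J$.
\end{proof}

\section{Existence of a positive periodic solution}

We now prove the main result. As in \cite{F17}, Schauder's theorem is applied to the Green operator of \eqref{ode}. The constraint $\min\phi_i\ge\sigma\max\phi_i$ comes from the cone methods used in \cite{FF} and earlier works.

\begin{thm}\label{thm-main}
Assume (A1)--(A3), and consider the statements:
\begin{itemize}
\item[(I)] system \eqref{sys} has a positive $\omega$-periodic solution;
\item[(II)] system \eqref{ode} is exponentially stable and $\cR_*>1$;
\item[(III)] conditions (B1) and (B2) hold.
\end{itemize}
Then (II) and (III) are equivalent, and they imply (I). If (A4) also holds, the three statements are equivalent.
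\end{thm}

\begin{proof}
The equivalence of (II) and (III) is Lemma \ref{lem-spec}. Assume (II), and take $u$ and $\lambda$ as in \eqref{sub}.

\emph{Step 1: the constants.} Take $L$ from (A3)(c) with $\eps=1/N$. Choose $R\ge1$ such that $f_i(t,\psi)\le R/N$ whenever $0\le\psi\le L/\sigma$. Take $\delta\le1$ from (A3)(a) with $\eta=1/\lambda$. Take $c\le1$ from (A3)(b) for the interval $[\sigma\delta,R]$. The set
\[
S=\{\phi\in C_\omega:\ cu\le\phi\le R\one,\ \ \min\phi_i\ge\sigma\max\phi_i\text{ for all }i\}
\]
is closed, bounded and convex. It contains $cu$, by (G2).

\emph{Step 2: $GF(S)\subset S$.} Let $\phi\in S$ and fix $i$. Either $\min\phi_i\ge L$ or $\max\phi_i\le L/\sigma$. In both cases $(F\phi)_i\le R/N$. Hence $GF\phi\le R\one$.

If $\max\phi_i\le\delta$, then $(F\phi)_i\ge\lambda^{-1}(B\phi)_i\ge\lambda^{-1}c(Bu)_i$. Otherwise $\sigma\delta\le\phi_i\le R$, and $(F\phi)_i\ge c\beta_i\ge\lambda^{-1}c(Bu)_i$. Hence $GF\phi\ge\lambda^{-1}cKu\ge cu$. The last condition in the definition of $S$ holds by (G2).

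\emph{Step 3: the fixed point.} By (G1), $GF(S)$ is relatively compact. If $\phi^l\to\phi$ in $S$, then $GF\phi^l\to GF\phi$ pointwise by dominated convergence, and hence uniformly. Schauder's theorem gives $x^*\in S$ with $x^*=GFx^*$. This is a positive $\omega$-periodic solution.

\emph{Step 4: necessity.} Assume (A4), and let $x^*$ be a positive $\omega$-periodic solution. By (A2) and (A3)(b),
\[
(x^*)'+(D-A)x^*=Fx^*\succ0.
\]
By (A2) and (A4),
\[
Bx^*+(A-D)x^*-(x^*)'=Bx^*-Fx^*\succ0.
\]
So (B1) and (B2) hold with $u=v=x^*$.
\end{proof}

\begin{rmk}
The hypotheses of \cite[Theorem 3.1]{F17} imply (A1), (A2) and (A3*), and \eqref{old} implies (III) with constant $u$ and $v$. Even with constant vectors, it is now enough to have $(D-A)u\succ0$ and $[\operatorname{diag}(\beta_i)+A-D]v\succ0$. Under (A4), every sufficient condition for (I) implies (II).

Without (A4) there can be no criterion in terms of $D,A,B$ alone. For instance, $x'=-x+\frac12h(x)$ has $\cR_*=\frac12$, but it has a positive equilibrium if $h(x_0)=2x_0$ for some $x_0>0$.
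\end{rmk}

For birth terms \eqref{loc}, the numbers $\cR_J$ also decide the fate of each patch.

\begin{thm}\label{thm-dyn}
Assume (A1), (A2), (A3*), (A4*), and that \eqref{ode} is exponentially stable. Let $P$ be the set of patches reachable from some class $J$ with $\cR_J>1$, and let $Q$ be its complement. There are $0<l<L$ such that every solution with initial condition in $C_0$ satisfies
\[
l<\liminf_{t\to\infty}x_i(t)\le\limsup_{t\to\infty}x_i(t)<L\quad(i\in P),\qquad \lim_{t\to\infty}x_i(t)=0\quad(i\in Q).
\]
Moreover, there is an $\omega$-periodic solution $x^*$ which is positive on $P$ and zero on $Q$.
\end{thm}

\begin{proof}
\emph{Step 1: the upper bound.} By (A3*), $|(Fx)(t)|\le\|x_t\|/(2N)+C_1$ for a constant $C_1$. Thus
\[
|x(t)|\le\Gamma|x(0)|+\tfrac12\max_{[-\tau,t]}|x|+NC_1,
\]
and $x$ is bounded. Variation of constants then gives $\limsup|x|\le\frac12\limsup|x|+NC_1$. Take $L=2NC_1+1$.

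\emph{Step 2: the patches in $P$.} Suppose that $P\ne\emptyset$. Every source class of the subsystem on $P$ has $\cR_J>1$. By Theorem \ref{thm-main}, this subsystem has a positive $\omega$-periodic solution. No arrow leads from $P$ to $Q$, so its extension by zero solves \eqref{sys}.

For the rest of this step we restrict to $P$ and drop the subscript, so that $x'\ge(A-D)x+Fx$. Take $u$ and $\lambda$ as in \eqref{sub}, and fix $\eta\in(\lambda^{-1},1)$. By (A3*) there is $\delta>0$ with
\[
h_{ik}(t,r,x)\ge\eta\min\{x,\delta\}\qquad\text{for }0\le x\le L.
\]
Choose $T$ such that $0\ll x\le L\one$ on $[T-\tau,\infty)$. Choose $\eps\in(0,\delta]$ such that $y:=x-\eps u\ge0$ on $[T-\tau,T]$, and let $y^-=\max\{-y,0\}$. Since $\min\{x_i,\delta\}\ge\eps u_i-y_i^-$, inequality \eqref{sub} yields $y'\ge(A-D)y-By^-$ for $t\ge T$. Therefore $\zeta(t)=\max_{[T-\tau,t]}|y^-|$ satisfies $\zeta(t)\le\Gamma\|\beta\|\int_T^t\zeta$. By Gronwall's lemma, $y^-=0$.

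It follows that $q:=\min_i\liminf x_i/u_i$ is positive. If $0<q'<\min\{q,\delta\}$, then $Fx\ge\eta q'Bu$ for large $t$. By (G3), $x\ge\eta\lambda q'u+o(1)$. Hence $q\ge\eta\lambda\min\{q,\delta\}$. As $\eta\lambda>1$, this forces $q\ge\delta$, a bound independent of the solution.

\emph{Step 3: the patches in $Q$.} Order the classes in $Q$ so that all arrows between them point forward. Let $J$ be one of them, and assume inductively that $x_j\to0$ on the preceding classes. Then $x_J'=(A_J-D_J)x_J+F_Jx_J+o(1)$. If $\beta_J\equiv0$, then $x_J\to0$ by (G3).

Otherwise put $w=w_J$ and $q=\max_{i\in J}\limsup x_i/w_i$, and suppose that $q>0$. Let $l_0=\frac q2\min_{i,t}w_i(t)$. By (A4*) and compactness, there is $\theta\in[\frac12,1)$ with $h_{ik}(t,r,x)\le\theta x$ for $x\in[l_0,L]$. For $q'>q$ and large $t$,
\[
h_{ik}(t,r,x_i(t-r))\le\max\{l_0,\theta x_i(t-r)\}\le\theta q'w_i(t-r).
\]
By (G3), $x_J\le\theta q'\cR_Jw+o(1)$. Since $\cR_J\le1$, we get $q\le\theta q$, a contradiction.
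\end{proof}

\begin{cor}
Under (A1), (A2), (A3*) and (A4*), system \eqref{sys} has a positive $\omega$-periodic solution if and only if it is permanent.
\end{cor}

\begin{proof}
Note that $Q=\emptyset$ exactly when $\cR_*>1$. So (II) implies permanence. Conversely, permanence gives a bounded solution with $Fx\ge c\beta$ for large $t$. Then \eqref{ode} is exponentially stable by Lemma \ref{lem-pos}(ii), and $Q=\emptyset$ by Theorem \ref{thm-dyn}.
\end{proof}

We turn to the question of averages raised in \cite{F17}. For an $\omega$-periodic function $b$, let $\ol b$ be its mean value. For bounded $b\ge0$, let $\widehat b=\exp(\ol{\log b})$ be its geometric mean, with $e^{-\infty}=0$. For a constant delay $\tau$, define
\[
\langle b\rangle_\tau=
\begin{cases}
\displaystyle\frac1\omega\int_0^\omega\Big(\prod_{l=0}^{q-1}b(t+l\tau)\Big)^{1/q}dt&\text{if $\tau/\omega$ is rational with least denominator $q$},\\[3mm]
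\ \widehat b&\text{if $\tau/\omega$ is irrational}.
\end{cases}
\]
Thus $\widehat b\le\langle b\rangle_\tau\le\ol b$, and $\langle b\rangle_\tau=\ol b$ if $\tau$ is a multiple of $\omega$. The use of geometric means to bound Floquet exponents is due to Clairambault, Gaubert and Perthame \cite{CGP}.

\begin{thm}\label{thm-av}
Assume (A1)--(A3), with $B_i(t)\psi=\sum_k\beta_{ik}(t)\psi(-\tau_{ik})$, $\beta_{ik}\ge0$, and constant delays $\tau_{ik}$. Suppose that \eqref{ode} is exponentially stable and that, for some constant vector $\xi\gg0$,
\begin{equation}\label{av}
\sum_k\langle\beta_{ik}\rangle_{\tau_{ik}}\,\xi_i+\sum_{j\ne i}\widehat a_{ij}\,\xi_j>\ol d_i\,\xi_i,\qquad i=1,\dots,n.
\end{equation}
Then \eqref{sys} has a positive $\omega$-periodic solution.
\end{thm}

\begin{proof}
For a positive continuous $\omega$-periodic scalar function $w$, we have
\[
\ol{b\,w(\cdot-\tau)/w}\ge\langle b\rangle_\tau .
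\]
In the irrational case this is Jensen's inequality. In the rational case, average the integrand over its $q$ translates by $l\tau$ and apply the arithmetic--geometric mean inequality. The factors containing $w$ cancel.

Suppose that a source class $J$ has $\cR_J\le1$, and let $w=w_J$. Then $w'\ge(A_J-D_J)w+B_Jw$. Divide the $i$th inequality by $w_i$ and take mean values. Using Jensen's inequality for the migration terms, we obtain
\[
\ol d_i\ge\sum_{j\in J}\widehat a_{ij}\frac{\widehat w_j}{\widehat w_i}+\sum_k\langle\beta_{ik}\rangle_{\tau_{ik}},\qquad i\in J.
\]
Choose $i\in J$ maximizing $\xi_i/\widehat w_i$. Then $\widehat w_j/\widehat w_i\ge\xi_j/\xi_i$ for $j\in J$, while $\widehat a_{ij}=0$ for $j\notin J$. This contradicts \eqref{av}. Hence $\cR_*>1$.
\end{proof}

For the scalar equation
\begin{equation}\label{scalar}
x'(t)=-d(t)x(t)+\beta(t)x(t-\tau)e^{-x(t-\tau)},
\end{equation}
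the criterion reads $0<\ol d<\langle\beta\rangle_\tau$. It reduces to Chen's condition $\ol d<\ol\beta$ \cite{Chen} when $\tau$ is a multiple of $\omega$. For every delay, the bound on $\ol d$ is the best possible.

\begin{prop}
Let $\beta$ be continuous, positive and $\omega$-periodic, and let $\Delta>\langle\beta\rangle_\tau$. There is a continuous $\omega$-periodic $d$, possibly changing sign, such that $\ol d=\Delta$ and \eqref{scalar} has no positive $\omega$-periodic solution.
\end{prop}

\begin{proof}
Let $b=\log\beta$, and for an integer $M\ge1$ put
\[
b_M=\frac1M\sum_{l=0}^{M-1}b(\cdot+l\tau),\qquad \log w=-\frac1M\sum_{l=1}^{M-1}\sum_{j=1}^lb(\cdot+j\tau).
\]
Telescoping gives $\beta\,w(\cdot-\tau)/w=e^{b_M}$. In the rational case, its mean is $\langle\beta\rangle_\tau$ for $M=q$. In the irrational case, $b_M\to\ol b$ uniformly, by equidistribution. After smoothing, we get a positive periodic $C^1$ function $w$ with $\eps:=\Delta-\ol{\beta\,w(\cdot-\tau)/w}>0$. Define $d=\beta\,w(\cdot-\tau)/w-w'/w+\eps$. Then $\ol d=\Delta$ and $w=Kw+\eps Gw\ge Kw$. So $\cR_*\le1$, and Theorem \ref{thm-main} applies.
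\end{proof}

\begin{exmp}
In \eqref{scalar}, take $\omega=2\pi$, $\tau=\pi$ and
\[
d(t)=\nu\big(1-\tfrac12\cos t\big),\qquad \beta(t)=b\nu e^{\nu\sin t}\qquad(b,\nu>0).
\]
The function $w=e^{(\nu/2)\sin t}$ satisfies $w'+dw=\nu w$ and $\beta(t)w(t-\pi)=b\nu w(t)$. Hence $\cR_*=b$, and a positive $2\pi$-periodic solution exists exactly when $b>1$. Theorem \ref{thm-av} is exact here, since $\langle\beta\rangle_\pi=b\nu$ and $\ol d=\nu$.

By contrast, \eqref{old} at $t=-\pi/2$ requires $b>e^\nu$. The integral criterion of \cite[Theorem 3.2]{FF} requires $G\beta\ge1$. Since
\[
(G\beta)(-\pi/2)=b\nu\int_0^\infty e^{-\nu(r+\frac12+\frac12\cos r)}\,dr\le2be^{-\nu},
\]
it needs $b\ge e^\nu/2$. Finally, for $b=1$ all solutions tend to zero, although $\ol\beta/\ol d\to\infty$ as $\nu\to\infty$. So no condition $\ol\beta>C\ol d$ with an absolute constant $C$ is sufficient.
\end{exmp}

\section{An application to periodic Nicholson systems}

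In this section the birth terms are given by \eqref{loc} and \eqref{ricker}, with $c_{ik}$ continuous, positive and $\omega$-periodic in $t$.

The attractivity proof in \cite{F17} rests on the estimate $c_ix_i^*<2$, which is obtained there because the delays are multiples of the period. For other delays, the elementary estimate when $c_{ik}\equiv1$ is only $x_i^*\le\max_{j,t}\gamma_j(t)/e$, and this bound may exceed $2$. We avoid the difficulty by normalizing with an upper solution instead of $x^*$. We assume:
\begin{itemize}
\item[(U)] there are $p\in W_\omega$, $p\gg0$, and $\kappa_1\le2$ such that $p'\ge(A-D)p+Fp$ and
\[
\kappa_{ik}(t,r):=c_{ik}(t,r)\,p_i(t-r)\le\kappa_1\qquad\text{for $\mu_{ik}(t,\cdot)$-almost every $r$ and all $t,i,k$.}
\]
\end{itemize}
Put
\[
H_\kappa(y)=ye^{\kappa(1-y)},\qquad \Lambda(y)=\min\{y,2-y\}.
\]
If $y_i=x_i/p_i$ and $\kappa=\kappa_{ik}(t,r)$, then
\begin{equation}\label{factor}
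h_{ik}(t,r,x_i(t-r))=h_{ik}(t,r,p_i(t-r))\,H_\kappa(y_i(t-r)).
\end{equation}

\begin{lem}\label{lem-tent}
For $0<\kappa\le2$ and $0<y<2$, we have $0<H_\kappa(y)<2$ and
\[
|H_\kappa'(y)|\,\Lambda(y)\le\Lambda(H_\kappa(y)).
\]
The last inequality is strict unless $(\kappa,y)=(2,1)$.
\end{lem}

\begin{proof}
At $(2,1)$ we have $H_\kappa(y)=1$ and equality holds. Let $(\kappa,y)\ne(2,1)$. Since $H_\kappa'(y)=(1-\kappa y)e^{\kappa(1-y)}$, it suffices to prove
\[
\text{(a)}\ \ |1-\kappa y|\Lambda(y)<y,\qquad\qquad \text{(b)}\ \ E:=e^{\kappa(1-y)}\big(y+|1-\kappa y|\Lambda(y)\big)<2.
\]

For (a): if $y\le1$, then $0<\kappa y<2$, so $|1-\kappa y|<1$. If $y>1$, then $|1-\kappa y|\le2y-1$, and $(2y-1)(2-y)=y-2(y-1)^2<y$.

For (b) there are four cases.

\emph{Case $y\le1$, $\kappa y\ge1$.} Here $E=\kappa y^2e^{\kappa(1-y)}\le2(ye^{1-y})^2\le2$. Equality would require $\kappa=2$ and $y=1$.

\emph{Case $y\le1$, $\kappa y<1$.} Using $2-\kappa y<2e^{-\kappa y/2}$, we get
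\[
E=y(2-\kappa y)e^{\kappa(1-y)}<2ye^{\kappa(1-3y/2)}.
\]
The right side is at most $2y\le2$ if $y\ge\frac23$. It is at most $2ye^{2-3y}\le2e/3<2$ if $y<\frac23$.

\emph{Case $y>1$, $\kappa y\le1$.} Here $E<y+(2-y)=2$.

\emph{Case $y>1$, $\kappa y>1$.} With $z=y-1\in(0,1)$, we have $E=e^{-\kappa z}(2z+\kappa(1-z^2))$. The expression $2+2\kappa z-2z-\kappa(1-z^2)$ is affine in $\kappa$. It equals $2-2z>0$ at $\kappa=0$, and $2z+2z^2>0$ at $\kappa=2$. Hence $E<2(1+\kappa z)e^{-\kappa z}<2$.
\end{proof}

Define the increasing bijection $\Psi:(0,2)\to\R$ by $\Psi(1)=0$ and $\Psi'=1/\Lambda$. Thus $\Psi(y)=\log y$ for $y\le1$, and $\Psi(y)=-\log(2-y)$ for $y\ge1$. Put
\[
\rho(y,\tilde y)=|\Psi(y)-\Psi(\tilde y)|,\qquad \Phi_s(y)=\Psi^{-1}(\Psi(y)+s)\quad(s\ge0).
\]
The distance $\rho$ is the length metric induced by Thompson's part metric \cite{Th} on the pairs $(y,2-y)$.

\begin{lem}\label{lem-metric}
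(i) Each $\Phi_s$ is $C^1$, increasing and concave, with $\Phi_s(0^+)=0$ and $\Phi_s(y)\ge y$. Moreover $0\le\partial_s\Phi_s\le1$.

(ii) Let $I\subset(0,2)$ be a compact interval and $0<\kappa_0\le\kappa_1\le2$. For $s\ge0$, define
\[
\chi(s)=\max\{\rho(H_\kappa(y),H_\kappa(\tilde y)):\ \kappa\in[\kappa_0,\kappa_1],\ y,\tilde y\in I,\ \rho(y,\tilde y)\le s\}.
\]
Then $\chi$ is continuous, $\chi(0)=0$, and $\chi(s)<s$ for $s>0$. If $\kappa_1<2$, there is $\theta<1$ such that $\chi(s)\le\theta s$ for all $s$.
\end{lem}

\begin{proof}
(i) We have $\partial_s\Phi_s=\Lambda(\Phi_s)\in(0,1]$, and
\[
\Phi_s(y)=
\begin{cases}
e^sy,&0<y\le e^{-s},\\
2-e^{-s}/y,&e^{-s}\le y\le1,\\
2-e^{-s}(2-y),&1\le y<2.
\end{cases}
\]
The derivative in $y$ is continuous, positive and nonincreasing.

(ii) The derivative of $\Psi\circ H_\kappa\circ\Psi^{-1}$ at $\Psi(y)$ is $H_\kappa'(y)\Lambda(y)/\Lambda(H_\kappa(y))$. By Lemma \ref{lem-tent}, its modulus is less than one except at $(\kappa,y)=(2,1)$. So $\rho(H_\kappa(y),H_\kappa(\tilde y))<\rho(y,\tilde y)$ for $y\ne\tilde y$. As the maximum defining $\chi$ is attained, $\chi(s)<s$ for $s>0$. Inserting an intermediate point gives $\chi(s)\le\chi(s+\eps)\le\chi(s)+\eps$, so $\chi$ is continuous. If $\kappa_1<2$, take for $\theta$ the maximum of the above modulus on $[\kappa_0,\kappa_1]\times I$.
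\end{proof}

\begin{thm}\label{thm-attr}
For a Nicholson system, assume (A1), (A2) and (U). Then \eqref{ode} is exponentially stable, and the $\omega$-periodic solution $x^*$ of Theorem \ref{thm-dyn} satisfies
\[
x(t)-x^*(t)\to0\qquad\text{as }t\to\infty
\]
for every solution $x$ with initial condition in $C_0$. If $\cR_*>1$, then $x^*$ is the unique positive $\omega$-periodic solution. If in addition $\kappa_1<2$, the convergence is exponential, at a rate independent of $x$.
\end{thm}

\begin{proof}
Since $Fp\succ0$, Lemma \ref{lem-pos}(ii) shows that \eqref{ode} is exponentially stable. So Theorem \ref{thm-dyn} applies. It gives convergence on $Q$, and we may assume $P\ne\emptyset$. Let $\kappa_0>0$ be the minimum of the functions $\kappa_{ik}$.

\emph{Step 1: every bounded nonnegative solution satisfies $\limsup x_i/p_i\le e/2$.} Let $\kappa\in[\kappa_0,2]$. For $y\le1$ we have $H_\kappa(y)\le ye^{2(1-y)}\le e/2$. For $1\le y\le e/2$ we have $H_\kappa(y)\le y$. For $y\ge e/2$ we have $H_\kappa(y)\le\theta_0y$, where $\theta_0=e^{-\kappa_0(e/2-1)}<1$.

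Let $q=\max_i\limsup x_i/p_i$, take $q'>q$, and put $b=\max\{e/2,\theta_0q'\}$. By \eqref{factor}, $Fx\le bFp$ for large $t$. Hence $(bp-x)'\ge(A-D)(bp-x)$, and $x\le bp+o(1)$. Thus $q\le\max\{e/2,\theta_0q\}$, which gives $q\le e/2$.

\emph{Step 2: the contraction estimate.} Put $\tilde x=x^*$, $y_i=x_i/p_i$ and $\tilde y_i=\tilde x_i/p_i$. By Step 1 and Theorem \ref{thm-dyn}, there are an interval $I=[\delta,\frac32]$, independent of $x$, and a time $T_0$, such that $y_i(t),\tilde y_i(t)\in I$ for $i\in P$ and $t\ge T_0-\tau$. For $T\ge T_0$, define
\begin{align*}
s(T)&=\sup\{\rho(y_i(t),\tilde y_i(t)):\ i\in P,\ t\ge T-\tau\},\\
\eps(T)&=\sup\{x_j(t)+\tilde x_j(t):\ j\in Q,\ t\ge T\},
\end{align*}
with $\eps(T)=0$ if $Q=\emptyset$. We claim that
\begin{equation}\label{contr}
s(T+T_1+\tau)\le\chi(s(T))+C\big(e^{-\alpha T_1}s(T)+\eps(T)\big)\qquad(T\ge T_0,\ T_1\ge0).
\end{equation}
Here and below, $C,C_1,C_2$ depend only on the system, on $p$ and on $I$.

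Write $s=s(T)$ and $s'=\chi(s)\le s$. Let $\ell(y)=b_0+b_1y$ be any tangent line to $\Phi_{s'}$. By Lemma \ref{lem-metric}(i), $\ell\ge\Phi_{s'}$ on $(0,2)$, and $b_0,b_1\ge0$. For $i\in P$, $t\ge T$, $r\in[0,\tau]$ and $\kappa\in[\kappa_0,\kappa_1]$, the definition of $\chi$ gives
\[
H_\kappa(\tilde y_i(t-r))\le\Phi_{s'}\big(H_\kappa(y_i(t-r))\big)\le b_0+b_1H_\kappa(y_i(t-r)).
\]
Take $\kappa=\kappa_{ik}(t,r)$, multiply by $h_{ik}(t,r,p_i(t-r))$, integrate against $\mu_{ik}(t,dr)$ and sum over $k$. By \eqref{factor},
\[
(F\tilde x)_i\le b_0(Fp)_i+b_1(Fx)_i\qquad(i\in P,\ t\ge T).
\]
Since $p$ is an upper solution and $b_0,b_1\ge0$, the function $\zeta=(b_0p+b_1x-\tilde x)_P$ satisfies
\[
\zeta'\ge(A_P-D_P)\zeta-C_1\eps(T)\one\qquad(t\ge T).
\]
The last term accounts for migration from $Q$. At time $T$,
\[
\frac{\zeta_i(T)}{p_i(T)}=\ell(y_i(T))-\tilde y_i(T)\ge\Phi_{s'}(y_i(T))-\Phi_s(y_i(T))\ge-s.
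\]
Variation of constants now yields
\[
\tilde y_i(t)\le\ell(y_i(t))+C_2\big(e^{-\alpha(t-T)}s+\eps(T)\big)\qquad(i\in P,\ t\ge T),
\]
with $C_2$ independent of $\ell$. For given $i$ and $t$, choose the tangent at $y_i(t)$. Then $\ell(y_i(t))=\Phi_{s'}(y_i(t))$.

If $\tilde y_i(t)\le\Phi_{s'}(y_i(t))$, then $\Psi(\tilde y_i(t))-\Psi(y_i(t))\le s'$. Otherwise $y_i(t)\le\Phi_{s'}(y_i(t))<\tilde y_i(t)$, so these three points lie in $I$, where $\Psi$ is Lipschitz. In both cases
\[
\Psi(\tilde y_i(t))-\Psi(y_i(t))\le s'+C\big(e^{-\alpha(t-T)}s+\eps(T)\big).
\]
The same argument applies with $x$ and $\tilde x$ interchanged, and \eqref{contr} follows.

\emph{Step 3: conclusion.} The function $s(T)$ is nonincreasing, with limit $s_\infty\ge0$, and $\eps(T)\to0$. Let $T\to\infty$ and then $T_1\to\infty$ in \eqref{contr}. We get $s_\infty\le\chi(s_\infty)$, so $s_\infty=0$ by Lemma \ref{lem-metric}(ii). Since $\Psi'\ge1$, this proves $x-x^*\to0$. If $\cR_*>1$, then $Q=\emptyset$ and $x^*$ is positive. Its uniqueness follows from attractivity.

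If also $\kappa_1<2$, then $\eps(T)=0$ and $\chi(s)\le\theta s$ with $\theta<1$. Fix $T_1>0$ with $Ce^{-\alpha T_1}\le(1-\theta)/2$. Then $s(T+T_1+\tau)\le\frac{1+\theta}2\,s(T)$, which gives exponential decay.
\end{proof}

Constant upper solutions give an explicit criterion. Let $c_i^-$ and $c_i^+$ be the minimum and maximum of $c_{ik}(t,r)$ over $k,t,r$.

\begin{cor}\label{cor-e2}
For a Nicholson system satisfying (A1) and (A2), suppose that there are constants $v_i>0$ and $\gamma_i>0$ such that, for all $t$ and $i$,
\begin{equation}\label{e2}
c_i^+v_i\le1,\qquad \gamma_i\le e^{2c_i^-v_i},\qquad \beta_i(t)v_i\le\gamma_i\Big(d_i(t)v_i-\sum_{j\ne i}a_{ij}(t)v_j\Big).
\end{equation}
Then, whatever the delays, one nonnegative $\omega$-periodic solution attracts all solutions with initial condition in $C_0$. It is positive if and only if $\cR_*>1$. If $\cR_*>1$ and $\gamma_i<e^{2c_i^-v_i}$ for all $i$, the convergence is exponential. In particular, for $c_{ik}\equiv1$, condition \eqref{e2} holds if
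\[
\beta_i(t)\le e^2\Big(d_i(t)-\sum_{j\ne i}a_{ij}(t)\Big)\qquad\text{for all }t\text{ and }i.
\]
\end{cor}

\begin{proof}
Choose $\kappa_1\in(0,2]$ with $\gamma_i\le e^{\kappa_1c_i^-v_i}$ for all $i$, and take $\kappa_1<2$ if possible. Put $p=\kappa_1v$. Then $\kappa_{ik}\le\kappa_1$, and $(Fp)_i\le\beta_ip_i/\gamma_i\le((D-A)p)_i$. So (U) holds.
\end{proof}

\begin{rmk}
Dividing the vector $v$ of \cite[Theorem 4.1]{F17} by $\max_ic_i^+v_i$ shows that Corollary \ref{cor-e2} contains that theorem. The delays need no longer be multiples of the period, the pointwise lower bound on the birth rates is replaced by the necessary condition $\cR_*>1$, and equality is allowed in the upper bound. The choice $v_i=1/c_i^+$ gives the bound $e^{2c_i^-/c_i^+}$. For periodic systems, this doubles the exponent in the bound $e^{c_i^-/c_i^+}$ of \cite{SV}.
\end{rmk}

Non-constant upper solutions give a criterion with no pointwise comparison of births and losses.

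\begin{cor}
For a Nicholson system satisfying (A1) and (A2), suppose that \eqref{ode} is exponentially stable and that the patches form a single class. Let $w\gg0$ satisfy $Kw=\cR_*w$. Let $\vartheta\in(0,1]$ be the ratio of the minimum to the maximum of $c_{ik}(t,r)w_i(t-r)$ over $i,k,t,r$. If $1<\cR_*\le e^{2\vartheta}$, there is a globally attractive positive $\omega$-periodic solution.
\end{cor}

\begin{proof}
Let $p$ be the multiple of $w$ for which the maximum of the $\kappa_{ik}$ is $2$. Then $Fp\le e^{-2\vartheta}Bp\le\cR_*^{-1}Bp=p'+(D-A)p$. So (U) holds.
\end{proof}

\begin{exmp}
The constants $2$ in (U) and $e^2$ in Corollary \ref{cor-e2} are optimal. Fix $\gamma>e^2$, take $T$ with $(1-e^{-T})\log\gamma>2$, and consider
\[
x'(t)=-x(t)+\gamma x(t-\tau(t))e^{-x(t-\tau(t))},\qquad \tau(t)=t-T\lfloor t/T\rfloor,
\]
as a $2T$-periodic equation. The equilibrium $p=\log\gamma$ satisfies (U) except that $\kappa_1=\log\gamma$. The values of a solution at the multiples of $T$ are the iterates of
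\[
\Theta(x)=e^{-T}x+(1-e^{-T})\gamma xe^{-x}.
\]
We have $\Theta(0)=0$, $\Theta'(0)>1$, $\Theta(p)=p$ and $\Theta'(p)=1-(1-e^{-T})\log\gamma<-1$. Hence $\Theta(\Theta(x))-x$ is positive just to the right of $0$ and negative just to the left of $p$. A zero between them gives a second positive $2T$-periodic solution. Thus uniqueness and global attractivity both fail. For constant delays, the known Hopf bifurcation for $\gamma>e^2$ \cite{WL} has the same effect.
\end{exmp}

\begin{rmk}
Unlike condition (II) for existence, (U) is not claimed to be necessary for attractivity in a given system with given delays. Its optimality concerns the constant, for criteria valid for all delays. The exact delay-dependent region of global attractivity is not determined here.
\end{rmk}

\end{document}
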